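\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\ind}{\mathbf{1}}
\newcommand*{\br}{\mathbf{r}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title{Optimal signs for structured matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entries of every real matrix $A$ can be given signs which minimize, up to an absolute constant, all the operator norms from $\ell_p^n$ to $\ell_q^m$, $1\le p,q\le\infty$, at the same time. We also identify the minimum: it is comparable to the largest $L_q$ norm of the image of a fixed unit vector under a random signing, plus the dual quantity. In particular, it equals, up to constants depending on $p$ and $q$, the sum of the two norms of the Hadamard square $A\circ A$ introduced by Adamczak, Prochno, Strzelecka, and Strzelecki. This describes the moduli of the entries of bounded operators from $\ell_p$ to $\ell_q$. The same signs are optimal between symmetric spaces under a finite concavity assumption. The analogous statements fail for general Banach lattices and for tensors of order three.
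\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Random signs are the standard way to build a matrix whose entries are large and whose operator norm is small. This was their role in the work of Bennett, Goodman, and Newman \cite{BGN}, where the study of $\ell_p\to\ell_q$ norms of random matrices began. For matrices with entries of modulus one, no choice of signs is essentially better than a random one. This is no longer so when the moduli vary, and then there are two questions: what random signs give, and what the best signs give. We answer the second.

Let $A=(a_{ij})_{i\le m,j\le n}$ be a real matrix and let $\circ$ denote the entrywise product. A \emph{signing} of $A$ is a matrix $\eps\circ A$ with $\eps\in\{-1,1\}^{m\times n}$. We write $\|\cdot\|_{p\to q}$ for the operator norm from $\ell_p^n$ to $\ell_q^m$, $B_p^n$ for the unit ball of $\ell_p^n$, and $p^*$ for the conjugate exponent. The problem is to find the order of
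\[
\min_{\eps}\|\eps\circ A\|_{p\to q}.
\]
Adamczak, Prochno, Strzelecka, and Strzelecki \cite{APSS} showed that the expected norm of $(a_{ij}g_{ij})$, with independent standard Gaussian $g_{ij}$, agrees up to logarithms of the dimensions with $D_1+D_2$, where
\[
D_1=\|A\circ A\colon\ell_{p/2}^n\to\ell_{q/2}^m\|^{1/2},\qquad
D_2=\|(A\circ A)^T\colon\ell_{q^*/2}^m\to\ell_{p^*/2}^n\|^{1/2}.
\]
We show that the minimum is given by these two terms with no correction at all:
\begin{equation}\label{eq:intro}
\min_{\eps}\|\eps\circ A\|_{p\to q}\asymp_{p,q}D_1+D_2\qquad\text{for all }1\le p,q\le\infty .
\end{equation}
Our main result is stronger in two ways. It gives the minimum up to an absolute constant, and it does so with one signing for all $p$ and $q$.

\subsection{History of the problem and known results}

The letter $C$ stands for absolute constants, which may change from line to line. Subscripts in $\asymp_{p,q}$ show the parameters on which the implied constants may depend.

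For $a_{ij}\equiv1$, the order of the minimum was found in \cite{BGN,Bennett,CMP}, and random signs attain it. For general $A$, the expected Gaussian norm was conjectured in \cite{APSS} to be of order $D_1+D_2$ plus a third term, which vanishes if $q<p$. This was known for $p=q=2$ by the work of Lata{\l}a, van Handel, and Youssef \cite{LvHY}, and was checked in \cite{APSS} when $p$ or $q$ is $1$ or $\infty$. Lata{\l}a and Strzelecka \cite{LS} proved it for $p\le2\le q$, and Pellegrino and Teixeira \cite{PT} in the remaining cases. See \cite{BMM} for a proposed sharp dependence on $p,q$ in the range $p\le 2\le q$.

It follows that random signs give \eqref{eq:intro} when $q<p$. For $p=1$ or $q=\infty$ the signs do not affect the norm. In the whole remaining range $1<p\le q<\infty$, random signs miss \eqref{eq:intro} by an unbounded factor (Example~\ref{ex:random}).

In that range the problem has been studied mainly for $p=q=2$. Lust-Piquard \cite{LP} proved a matrix version of the theorem of de Leeuw, Kahane, and Katznelson: a matrix whose rows and columns are uniformly bounded in $\ell_2$ is dominated entrywise, in modulus, by a bounded operator on $\ell_2$. Bilu and Linial \cite{BL} used the Lov\'asz local lemma to sign any graph of maximal degree $d$ with spectral norm at most $C(d\ln^3d)^{1/2}$. The logarithm was removed by the interlacing method of Marcus, Spielman, and Srivastava \cite{MSS1,MSS2}. For general weights, the case $p=q=2$ of \eqref{eq:intro} follows from the refinement of that method by Kyng, Luh, and Song \cite{KLS}. Recent work, such as \cite{Beiruty,JSS}, concerns constants and algorithms for the spectral norm. These arguments are tied to Hilbert space. Interpolating from them does not recover even the unweighted bound $C_q(\sqrt n+m^{1/q})$ of \cite{BGN} for $p=2<q<\infty$.

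To our knowledge, \eqref{eq:intro} was not known for general $A$ and $1<p\le q<\infty$ apart from the spectral case. Our proof uses none of the results just mentioned.

\subsection{Lower bounds}

Let $\eta_1,\eta_2,\dots$ be independent Rademacher variables. Put
\[
W_1=\sup_{x\in B_p^n}\Bigl\|\Bigl(\bigl\|\textstyle\sum_ja_{ij}x_j\eta_j\bigr\|_{L_q}\Bigr)_{i\le m}\Bigr\|_q,\qquad
W_2=\sup_{y\in B_{q^*}^m}\Bigl\|\Bigl(\bigl\|\textstyle\sum_ia_{ij}y_i\eta_i\bigr\|_{L_{p^*}}\Bigr)_{j\le n}\Bigr\|_{p^*},
\]
and $W_{p,q}(A)=\max\{W_1,W_2\}$. For $q<\infty$, $W_1$ is the supremum over $x\in B_p^n$ of $(\EE\|(\eps\circ A)x\|_q^q)^{1/q}$ with uniformly random $\eps$. Khintchine's inequality gives
\begin{equation}\label{eq:WD}
D_1/\sqrt2\le W_1\le\sqrt q\,D_1,\qquad D_2/\sqrt2\le W_2\le\sqrt{p^*}\,D_2 .
\end{equation}

Let $B$ be any matrix with $|b_{ij}|\ge|a_{ij}|$. Apply $B$ to the random vector $(x_j\eta_j)_j$ and take the $L_q$ norm of the $\ell_q$ norm of the result. The contraction principle gives $\|B\|_{p\to q}\ge W_1$. The same argument applies to $B^T$, so
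\begin{equation}\label{eq:lower}
\|B\|_{p\to q}\ge W_{p,q}(A)\qquad\text{whenever }|b_{ij}|\ge|a_{ij}|\text{ for all }i,j.
\end{equation}

\subsection{Main results}

The elementary bound \eqref{eq:lower} turns out to be the only obstruction.

\begin{theorem}[Main theorem, $\ell_p\to\ell_q$ version]\label{thm:main}
There is an absolute constant $C$ with the following property. For every real $m\times n$ matrix $A$ there is $\eps\in\{-1,1\}^{m\times n}$ such that, for all $1\le p,q\le\infty$,
\[
\|\eps\circ A\|_{p\to q}\le C\,W_{p,q}(A)\le C\min_{\eps'}\|\eps'\circ A\|_{p\to q}.
\]
In particular, \eqref{eq:intro} holds.
\end{theorem}

We call an infinite matrix bounded between two sequence spaces if the norms of its finite sections are uniformly bounded.

\begin{corollary}\label{cor:infinite}
Every real infinite matrix $A$ has a signing $\eps\circ A$ such that, for all $1\le p,q\le\infty$, the following are equivalent:
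\begin{enumerate}
\item[(i)] $\eps\circ A$ is bounded from $\ell_p$ to $\ell_q$;
\item[(ii)] some matrix $B$ with $|b_{ij}|\ge|a_{ij}|$ is bounded from $\ell_p$ to $\ell_q$;
\item[(iii)] $A\circ A\colon\ell_{p/2}\to\ell_{q/2}$ and $(A\circ A)^T\colon\ell_{q^*/2}\to\ell_{p^*/2}$ are bounded.
\end{enumerate}
\end{corollary}

So every restriction on the moduli of the entries of a bounded operator from $\ell_p$ to $\ell_q$ already follows from the two conditions in (iii).

Theorem~\ref{thm:main} is a case of a more general result. A norm $N$ on $\RR^n$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. It is \emph{$r$-concave} if, for all finite families of vectors $h^k$,
\[
\Bigl(\sum_kN(h^k)^r\Bigr)^{1/r}\le N\Bigl(\bigl(\textstyle\sum_k|h^k|^r\bigr)^{1/r}\Bigr),
\]
where the operations on the right are coordinatewise. The $\ell_q$ norm is $r$-concave for $r\ge q$. Every symmetric space of finite cotype has an equivalent symmetric norm which is $r$-concave for some $r<\infty$; see \cite[Sections 1.d and 1.f]{LT}. For $E=(\RR^n,\|\cdot\|_E)$ and $F=(\RR^m,\|\cdot\|_F)$ put
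\[
D_1(E,F)=\sup_{\|x\|_E\le1}\Bigl\|\Bigl(\bigl(\textstyle\sum_ja_{ij}^2x_j^2\bigr)^{1/2}\Bigr)_{i\le m}\Bigr\|_F ,
\]
and let $D_2(E,F)$ be the same quantity for $A^T\colon F^*\to E^*$. For $\ell_p^n$ and $\ell_q^m$ these are $D_1$ and $D_2$. If both norms are invariant under sign changes, the argument for \eqref{eq:lower}, now with the $L_1$ norm, shows that every signing has norm at least $\max\{D_1(E,F),D_2(E,F)\}/\sqrt2$.

\begin{theorem}[Main theorem, general version]\label{thm:general}
Let $X=(X_{ij})$ have independent mean-zero entries with values in $[-1,1]$, and let $t\ge1$. There is an event of probability at least $\exp(-(m+n)e^{-t^2})$ on which both of the following hold.
\begin{enumerate}
\item[(i)] For all $1\le p,q\le\infty$ we have $\|X\circ A\|_{p\to q}\le Ct\,W_{p,q}(A)$.
\item[(ii)] For all integers $r_1,r_2\ge2$ and all symmetric spaces $E,F$ such that $F$ is $r_1$-concave and $E^*$ is $r_2$-concave,
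\[
\|X\circ A\colon E\to F\|\le Ct\bigl(\sqrt{r_1}\,D_1(E,F)+\sqrt{r_2}\,D_2(E,F)\bigr).
\]
\end{enumerate}
\end{theorem}

Thus the signs in Theorem~\ref{thm:main} can be chosen to be optimal for all these pairs of spaces too, up to a factor $C\sqrt{r_1+r_2}$. Section~\ref{sec:examples} shows that neither symmetry nor concavity can be dropped, and that the square roots in (ii) are of the right order.

The next corollary treats graphs and weighted rounding.

\begin{corollary}\label{cor:further}
\leavevmode
\begin{enumerate}
\item[(i)] If $A$ is symmetric, then $\eps$ in Theorem~\ref{thm:main} can be taken symmetric.
\item[(ii)] For all real $m\times n$ matrices $A$ and $Y$ there is an integer matrix $Y'$ such that $\|(Y-Y')\circ A\|_{p\to q}\le CW_{p,q}(A)$ for all $p,q$. If all entries of $Y$ equal $1/2$, no integer matrix gives less than $W_{p,q}(A)/2$.
\end{enumerate}
\end{corollary}

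\subsection{A Schur test for signed matrices}

All these results come from one inequality in which no operator norm appears. Let $V$ be the disjoint union of the set $V_1$ of rows and the set $V_2$ of columns; we call these the two \emph{sides}. For a row $u$ and a column $v$, we write $a_{uv}=a_{vu}$ and $X_{uv}=X_{vu}$ for the corresponding entries. We put $a_{uv}=0$ when $u,v$ are on the same side. Given a pair $\br=(r_1,r_2)$ of integers $r_1,r_2\ge2$, we write $r_v=r_l$ for $v\in V_l$.

\begin{definition}
A pair $(x,h)$ of vectors in $(0,\infty)^V$ is \emph{$\br$-admissible} if
\begin{equation}\label{eq:A1}
\Bigl\|\sum_{u}a_{uv}x_u\eta_u\Bigr\|_{L_{r_v}}\le h_v\qquad\text{for all }v\in V,
\end{equation}
and, for all $u,v$ on the same side,
\begin{equation}\label{eq:A2}
h_u\le h_v\quad\Longrightarrow\quad x_u\le x_v\le x_u\,(h_v/h_u)^{r_v-1}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:schur}
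Let $X$ and $t$ be as in Theorem~\ref{thm:general}. There is an event of probability at least $\exp(-(m+n)e^{-t^2})$ on which, for every $\br$, every $\br$-admissible pair $(x,h)$, and every $z\in\RR^V$ with $|z_v|\le x_v$ for all $v$,
\[
\Bigl|\sum_{u\in V_1,\,v\in V_2}a_{uv}X_{uv}z_uz_v\Bigr|\le Ct\sum_{v\in V}x_vh_v .
\]
\end{theorem}

With $L_\infty$ in place of $L_{r_v}$, condition \eqref{eq:A1} bounds the sums $\sum_u|a_{uv}|x_u$, as in the classical Schur test, and the conclusion holds for all signs. Theorem~\ref{thm:schur} says that for suitable signs these sums can be replaced by moments of Rademacher sums.

Here is the idea of the proof. We view the terms $a_{uv}z_uz_v$ as edges of a weighted graph and cut this graph into highly connected pieces, with a connectivity threshold that doubles at each step. This follows the notion of edge strength of Bencz\'ur and Karger \cite{BK}. The edges removed from one piece in one step form a sum with small variance.

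We then count the pieces that contain a given vertex. The maximum adjacency ordering of Nagamochi and Ibaraki \cite{NI} shows that each piece is a reasonably likely outcome of a random growth process, a threshold model in the sense of \cite{KKT}. This count loses no logarithm of the degree. It is good enough for the local lemma, which we apply to connected sets as Bilu and Linial did. The local lemma has also been used recently to choose signs in the discretization of $L_p$ norms \cite{Discr}.

Finally, a fixed point argument in the spirit of Rubio de Francia's algorithm \cite{RdF} shows that any two unit vectors are dominated by an admissible pair.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:schur} is proved in Section~\ref{sec:schur}, and the other results are deduced from it in Section~\ref{sec:main}. Section~\ref{sec:examples} contains the examples.

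\section{Preliminaries}\label{sec:prelim}

\subsection{Rademacher sums and the local lemma}

Let $R=\sum_kc_k\eta_k$ be a finite sum. For $r\ge1$, the norm $\|R\|_{L_r}$ is non-decreasing in each $|c_k|$, by the contraction principle. Khintchine's inequality \cite{Haagerup} gives $\|c\|_2/\sqrt2\le\|R\|_{L_r}\le\sqrt r\|c\|_2$. Together with the hypercontractive bound $\|R\|_{L_r}\le\sqrt{(r-1)/(q-1)}\,\|R\|_{L_q}$ for $1<q\le r$, it yields
\begin{equation}\label{eq:moments}
\|R\|_{L_r}\le\sqrt2\,\|R\|_{L_q}\qquad\text{for }1\le q<\infty,\quad r=\max\{2,\lceil q\rceil\}.
\end{equation}

Put $\Psi(s)=\min\{s^2,|s|\}$.

\begin{lemma}\label{lem:huber}
There is an absolute constant $K_0$ such that $\sum_k\Psi(c_k/\tau)\le r$ whenever $r\ge2$ is an integer, $\tau>0$, and $\tau\ge K_0\|R\|_{L_r}/r$.
\end{lemma}

\begin{proof}
Assume $|c_1|\ge|c_2|\ge\cdots$. By a theorem of Hitczenko \cite{Hit},
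\[
\sum_{k\le r}|c_k|+\sqrt r\Bigl(\sum_{k>r}c_k^2\Bigr)^{1/2}\le K\|R\|_{L_r}
\]
with an absolute constant $K$. Use $\Psi(s)\le|s|$ for $k\le r$ and $\Psi(s)\le s^2$ for $k>r$. With $K_0=2K$, the sum is at most $r/2+r/4$.
\end{proof}

We use the local lemma in the following form. For finite families it is \cite[Lemma~5.1.1]{AS}, and the countable case follows by passing to the limit.

\begin{lemma}\label{lem:LLL}
Let $(\mathcal E_\omega)$ be a countable family of events and let $\mu_\omega\in[0,1)$. Suppose that for each $\omega$ there is a set of indices $\Gamma(\omega)$ such that $\mathcal E_\omega$ is independent of the family $(\mathcal E_{\omega'})_{\omega'\notin\Gamma(\omega)}$ and $\PP(\mathcal E_\omega)\le\mu_\omega\prod_{\omega'\in\Gamma(\omega)}(1-\mu_{\omega'})$. Then with probability at least $\prod_\omega(1-\mu_\omega)$ none of the events occurs.
\end{lemma}

\subsection{Strong sets in weighted graphs}\label{sec:strong}

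Let $S$ be a finite set, with numbers $r_v\ge1$ and $\theta_v>0$ for $v\in S$, and with symmetric weights $\pi_{uv}\ge0$. For $U,U'\subset S$ write
\[
r(U)=\sum_{v\in U}r_v,\qquad\bar r(U)=\max_{v\in U}r_v,\qquad\pi(U,U')=\sum_{u\in U,\,v\in U'}\pi_{uv}.
\]
The \emph{weight} of a partition of $S$ is the sum of $\pi_{uv}$ over the unordered pairs $\{u,v\}$ which it separates. A set $U\subset S$ with $|U|\ge2$ is \emph{$\tau$-strong} if $\theta_v\ge\tau$ for all $v\in U$ and
\[
\pi(U',U'')\ge\tau^2\min\{\bar r(U'),\bar r(U'')\}
\]
for every partition of $U$ into two non-empty sets $U',U''$.

\begin{lemma}\label{lem:cut}
Suppose that $\theta_v\in\{1,2,4,\dots\}$ and $\pi(\{v\},S)\le r_v\theta_v^2$ for all $v\in S$. Then $S$ has a partition into singletons and $2$-strong sets whose weight is at most $5r(S)$.
\end{lemma}

\begin{proof}
First make each $v$ with $\theta_v=1$ a singleton. This separates weight at most $r(S)$. Then, as long as some part with at least two elements is not $2$-strong, split it into $U'$ and $U''$ with $\pi(U',U'')<4\min\{\bar r(U'),\bar r(U'')\}$. Such a split increases the sum of $\bar r$ over the parts by exactly $\min\{\bar r(U'),\bar r(U'')\}$. That sum never exceeds $r(S)$, so the splits separate weight at most $4r(S)$.
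\end{proof}

\begin{lemma}\label{lem:order}
Suppose that $S$ is $1$-strong and $v_1\in S$ satisfies $r_{v_1}=\bar r(S)$. Then $S$ can be enumerated as $v_1,v_2,\dots$ so that the numbers $d_k=\pi(\{v_k\},\{v_1,\dots,v_{k-1}\})$, $k\ge2$, are positive and
\[
\sum_{k\ge2}r_{v_k}\ln_+(r_{v_k}/d_k)\le2r(S).
\]
\end{lemma}

\begin{proof}
At each step choose, among the remaining vertices, one for which $d_k/r_{v_k}$ is largest. Every cut has positive weight, so $d_k>0$.

Fix $\delta\in(0,1)$ and call $k\ge2$ \emph{slow} if $d_k<\delta r_{v_k}$. Divide the enumeration into blocks of consecutive vertices, starting a new block at each slow index. By the choice of the vertex at a slow index, each vertex $v$ is joined to the blocks preceding its own by weight at most $\delta r_v$. Hence the partition into blocks has weight at most $\delta r(S)$.

A block $U$ starting at a slow index $k$ does not contain $v_1$. Therefore $\pi(U,S\setminus U)\ge\bar r(U)\ge r_{v_k}$. Summing over these blocks counts each separated pair at most twice, so
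\[
\sum_{k\ge2}r_{v_k}\ind_{\{d_k<\delta r_{v_k}\}}\le2\delta\,r(S).
\]
Integrate this over $(0,1)$ against $d\delta/\delta$.
\end{proof}

\subsection{Symmetric norms}

\begin{lemma}\label{lem:gradient}
Let $N$ be a symmetric $r$-concave norm, with dual norm $N^*$. Then $\Phi=N^2/2$ is continuously differentiable on the open positive orthant. For $h$ in this orthant, the vector $x=\nabla\Phi(h)$ is non-negative and satisfies $N^*(x)=N(h)$ and $\langle x,h\rangle=N(h)^2$. Moreover, $x_u\le x_v\le x_u(h_v/h_u)^{r-1}$ whenever $h_u\le h_v$.
\end{lemma}

\begin{proof}
The function $G(s)=N(s^{1/r})^r$ is superadditive and $1$-homogeneous on the positive orthant, so it is concave. A supergradient of $G$ at $h^r$ gives a smooth function which dominates $N$ near $h$ and equals $N$ at $h$. Every subgradient of $N$ at $h$ must be the gradient of that function. Thus the convex function $N$ is differentiable on the open orthant, and hence continuously differentiable there. The vector $\nabla N(h)$ is the norming functional of $h$, and it is non-negative because $N$ is monotone. This gives the first assertions.

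Let $h_u<h_v$. Monotonicity of the gradient of a convex function, applied to $h$ and to the vector obtained by exchanging $h_u$ and $h_v$, gives $\partial_uN(h)\le\partial_vN(h)$. If $h_u=h_v$, the two derivatives are equal by symmetry. For the concave symmetric function $G$ the inequality is reversed, so $\partial_uG(h^r)\ge\partial_vG(h^r)$. It remains to note that $\partial_vG(h^r)=N(h)^{r-1}h_v^{1-r}\partial_vN(h)$.
\end{proof}

\section{Proof of the Schur test}\label{sec:schur}

We first define a countable family of linear forms in the entries of $X$. The family depends only on $A$. We show that, with the required probability, all these forms are small. We then write the bilinear form in Theorem~\ref{thm:schur} as a sum of them.

\subsection{Tests}

A \emph{label} is a pair $(\xi,\theta)$ with $|\xi|,\theta\in\{1,2,4,\dots\}$ and $|\xi|\le2\theta$; the number $\xi$ may have either sign. A \emph{configuration} $\omega$ consists of a pair $\br$, a number $\Theta\in2^{\ZZ}$, a set $S\subset V$, and a label $(\xi_v,\theta_v)$ for each $v\in S$. For $u,v\in S$ put
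\[
c_{uv}=a_{uv}\xi_u\xi_v/\Theta,\qquad\pi_{uv}=c_{uv}^2\,\ind_{\{|c_{uv}|\le\min\{\theta_u,\theta_v\}\}}.
\]
With these data the notions of Subsection~\ref{sec:strong} apply to $S$. We call $\omega$ a \emph{test} if
\begin{enumerate}
\item[(T1)] $S$ is $1$-strong;
\item[(T2)] $\pi(\{v\},S)\le r_v\theta_v^2$ for all $v\in S$;
\item[(T3)] $|a_{uv}|\le2\max\{r_1,r_2\}\,\theta_v\Theta$ for all $v\in S$ and $u\in V$.
\end{enumerate}
By (T1), $S$ meets both sides. A \emph{root} of a test is any $v\in S$ with $r_v=\max\{r_1,r_2\}$.

For each test $\omega$, fix once and for all a partition $\cP(\omega)$ of $S$ as in Lemma~\ref{lem:cut}. Put
\[
Z(\omega)=\sum c_{uv}X_{uv},
\]
where the sum is over the unordered pairs $\{u,v\}$ with $\pi_{uv}>0$ that are separated by $\cP(\omega)$. The squares of the coefficients in this sum add up to at most $5r(S)$.

For $v\in V$ and a labelled set $U$, define
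\[
\nu_v(U)=\sum_{u\in U}\min\bigl\{1,(a_{uv}\xi_u/\Theta)^2\bigr\},\qquad
\lambda_v(U)=\min\Bigl\{1,\frac{\nu_v(U)}{4r_v}\Bigr\}^{2r_v}.
\]
These numbers depend only on $\br$, $\Theta$, and the labels in $U$, and they do not decrease when $U$ is enlarged. The \emph{cost} of a test is
\[
L(\omega)=\sum_{v\in S}r_v\log_2(2\theta_v)+\sum_{v\in V\setminus S}\lambda_v(S).
\]
Note that $L(\omega)\ge r(S)\ge r_1+r_2\ge4$.

\subsection{Counting the tests}

\begin{proposition}\label{prop:count}
For every $v\in V$, the sum of $e^{-15L(\omega)}$ over all tests $\omega$ of which $v$ is a root is at most $1$.
\end{proposition}

\begin{proof}
First fix $\br$ and $\Theta$. There are $2(i+2)\le2^{i+2}$ labels with $\theta=2^i$. So there is a probability distribution on labels which gives $(\xi,\theta)$ mass at least $(2\theta)^{-3}$. Give each $u\in V$ a label with this distribution and a standard exponential variable $\zeta_u$, all independently. Start from $U=\{v\}$ and, as long as possible, add to $U$ a vertex $u\notin U$ with $\zeta_u\le\lambda_u(U)$, choosing the first such vertex in some fixed order. The outcome is a random labelled set.

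Let $\omega$ be a test with these $\br$ and $\Theta$, and with root $v$. Enumerate its set $S$ by Lemma~\ref{lem:order}, with $v_1=v$, and put $S_k=\{v_1,\dots,v_k\}$. By monotonicity of $\lambda_u$, the outcome is the labelled set of $\omega$ provided that
\begin{itemize}
\item the vertices of $S$ receive their labels from $\omega$,
\item $\zeta_{v_k}\le\lambda_{v_k}(S_{k-1})$ for all $k\ge2$, and
\item $\zeta_u>\lambda_u(S)$ for all $u\notin S$.
\end{itemize}
Since $1-e^{-\lambda}\ge\lambda/2$ on $[0,1]$, this has probability at least
\begin{equation}\label{eq:prob}
\prod_{u\in S}(2\theta_u)^{-3}\ \prod_{k\ge2}\frac{\lambda_{v_k}(S_{k-1})}2\ \prod_{u\notin S}e^{-\lambda_u(S)}.
\end{equation}

Let $w=v_k$. If $u\in S$ and $\pi_{uw}>0$, then $|a_{uw}\xi_u/\Theta|\ge|c_{uw}|/(2\theta_w)$, and the last number is at most $1$. Hence $\nu_w(S_{k-1})\ge d_k/(4\theta_w^2)$, and
\[
-\ln\lambda_w(S_{k-1})\le2r_w\ln(16\theta_w^2)+2r_w\ln_+(r_w/d_k).
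\]
The first term is at most $6r_w\log_2(2\theta_w)$. By Lemma~\ref{lem:order}, the second terms add up to at most $4r(S)$. Also, $3\ln(2\theta_u)+\ln2\le2r_u\log_2(2\theta_u)$. Therefore \eqref{eq:prob} is at least $e^{-12L(\omega)}$. Different tests correspond to different outcomes, so
\begin{equation}\label{eq:kraft}
\sum_{\omega}e^{-12L(\omega)}\le1\qquad\text{for fixed $\br$, $\Theta$, and root $v$}.
\end{equation}

It remains to sum over $\br$ and $\Theta$. Put $\alpha=\max_u|a_{uv}|$. We may assume $\alpha>0$, since otherwise $v$ belongs to no test. By (T3), $\alpha/\Theta\le2r_v\theta_v$. By (T1), some $u\in S$ has $c_{uv}^2\ge1/|S|$, whence $\Theta/\alpha\le4\theta_u\theta_v\sqrt{|S|}$. Thus $|\log_2(\Theta/\alpha)|\le2L(\omega)$, and
\[
e^{-3L(\omega)}\le e^{-r_1-r_2}\,e^{-|\log_2(\Theta/\alpha)|}.
\]
The sum of the right-hand side over $r_1,r_2\ge2$ and $\Theta\in2^{\ZZ}$ is less than $1$. Together with \eqref{eq:kraft}, this proves the proposition.
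\end{proof}

\begin{proposition}\label{prop:event}
For $t\ge1$, with probability at least $\exp(-(m+n)e^{-t^2})$,
\begin{equation}\label{eq:event}
|Z(\omega)|\le14\,t\,L(\omega)\qquad\text{for every test }\omega.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal E_\omega$ be the event that $\omega$ violates \eqref{eq:event}. Write $L=L(\omega)$. Since $5r(S)\le5L$, Hoeffding's inequality gives $\PP(\mathcal E_\omega)\le2\exp(-19t^2L)$.

Put $\mu_\omega=\frac12e^{-t^2-15L(\omega)}$. Let $\Gamma(\omega)$ be the set of tests that have a root in the set $S$ of $\omega$. If $Z(\omega)$ and $Z(\omega')$ both involve $X_{uv}$, then $u,v\in S$, and one of $u,v$ is a root of $\omega'$. So the independence assumption of Lemma~\ref{lem:LLL} holds. We have $1-\mu\ge e^{-2\mu}$ for $\mu\le1/2$, so Proposition~\ref{prop:count} gives
\[
\prod_{\omega'\in\Gamma(\omega)}(1-\mu_{\omega'})\ge e^{-|S|}\ge e^{-L},\qquad
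\prod_{\omega}(1-\mu_\omega)\ge\exp\bigl(-(m+n)e^{-t^2}\bigr).
\]
Finally, $2\exp(-19t^2L)\le\frac12e^{-t^2-16L}$, because $t\ge1$ and $L\ge4$. Lemma~\ref{lem:LLL} applies.
\end{proof}

\subsection{Decomposition of the bilinear form}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Assume \eqref{eq:event}, and fix $\br$ and an $\br$-admissible pair $(x,h)$. The rest of the argument is deterministic. The variable $\tau$ always ranges over integer powers of $2$.

\smallskip
\emph{Step 1: discretization.}
Put $s_v=x_vh_v/r_v$. Let $u,v\in V_l$ and $s_u\le s_v$. Then \eqref{eq:A2} forces $h_u\le h_v$, and it gives $1\le x_v/x_u\le(s_v/s_u)^{1-1/r_l}$. Hence the function
\[
f_l(s)=\max_{u\in V_l}x_u\min\bigl\{1,(s/s_u)^{1-1/r_l}\bigr\}
\]
satisfies $f_l(s_v)=x_v$ for $v\in V_l$. It is non-decreasing, and $f_l(s)/s^{1-1/r_l}$ is non-increasing.

Let $K_1=16K_0$. Let $\tau_v$ be the power of $2$ in $[K_1s_v,2K_1s_v)$, and let $g_l(\tau)$ be the power of $2$ in $[f_l(\tau/K_1),2f_l(\tau/K_1))$. For $v\in V_l$, write $g_v=g_l$ and $y_v=g_v(\tau_v)$. Then $x_v\le y_v\le4x_v$, and
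\begin{equation}\label{eq:g}
g_l(\tau)\le g_l(\tau')\le2(\tau'/\tau)^{1-1/r_l}g_l(\tau)\qquad\text{for }\tau\le\tau'.
\end{equation}
Put
\[
M=\sum_vr_v\tau_v\le2K_1\sum_vx_vh_v .
\]

The form to be estimated is affine in each coordinate of $z$. So it suffices to bound it by $CtM$ when $|z_v|=y_v$ for all $v$. Fix such a $z$ and put $b_{uv}=a_{uv}z_uz_v$. By \eqref{eq:A1} and contraction, $\|\sum_ub_{uv}\eta_u\|_{L_{r_v}}\le16r_vs_v$. Lemma~\ref{lem:huber} gives
\begin{equation}\label{eq:psi}
\sum_u\Psi(b_{uv}/\tau_v)\le r_v\qquad\text{for all }v\in V.
\end{equation}
An \emph{edge} is an unordered pair $\{u,v\}$ with $b_{uv}\ne0$. It is \emph{small} if $|b_{uv}|\le\min\{\tau_u,\tau_v\}$, and \emph{large} otherwise. From \eqref{eq:psi} we obtain
\begin{equation}\label{eq:edges}
|b_{uv}|\le r_v\tau_v,\qquad\sum_{u:\,\{u,v\}\text{ small}}b_{uv}^2\le r_v\tau_v^2,\qquad\sum_{\{u,v\}\text{ large}}|b_{uv}|\le M .
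\end{equation}
In particular, the large edges contribute at most $M$ to the form.

\smallskip
\emph{Step 2: the small edges as a sum of tests.}
For $S\subset\{v:\tau_v\ge\tau\}$, let $\omega(\tau,S)$ be the configuration with our $\br$, the set $S$, and
\[
\Theta=\frac{\tau}{g_1(\tau)g_2(\tau)},\qquad\xi_v=\frac{z_v}{g_v(\tau)},\qquad\theta_v=\frac{\tau_v}{\tau}.
\]
By \eqref{eq:g}, the pairs $(\xi_v,\theta_v)$ are labels. We have $c_{uv}=b_{uv}/\tau$. Hence $\pi_{uv}=b_{uv}^2/\tau^2$ on small edges, and $\pi_{uv}=0$ otherwise. Condition (T2) follows from \eqref{eq:edges}.

To check (T3), let $v\in S$ and let $u$ be on the other side. Since $g_v(\tau)\le y_v$,
\[
\frac{|a_{uv}|}{\Theta}\le\frac{|b_{uv}|}{\tau}\cdot\frac{g_u(\tau)}{y_u}.
\]
If $\tau_u\ge\tau$, then $g_u(\tau)\le y_u$ and $|b_{uv}|\le r_v\tau_v$, so this is at most $r_v\theta_v$. If $\tau_u<\tau$, then $g_u(\tau)/y_u\le2\tau/\tau_u$ and $|b_{uv}|\le r_u\tau_u$, so it is at most $2r_u$.

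Therefore $\omega(\tau,S)$ is a test as soon as $S$ is $1$-strong in it. Replacing $\tau$ by $2\tau$ divides $\theta$ by $2$ and $\pi$ by $4$. So if $U\subset S$ is $2$-strong in $\omega(\tau,S)$, then $\omega(2\tau,U)$ is a test.

Let $\cP_{\tau_0}$ be the partition of $V$ into the connected components of the graph of small edges. Choose $\tau_0$ so small that $\omega(\tau_0,S)$ is a test for every component $S$ which is not a singleton. Given $\cP_\tau$, let $\cP_\tau'$ be the family of its parts which are not singletons. Obtain $\cP_{2\tau}$ by replacing each $S\in\cP'_\tau$ with the parts of $\cP(\omega(\tau,S))$. By induction, $\omega(\tau,S)$ is a test for all $\tau\ge\tau_0$ and $S\in\cP'_\tau$.

For $\tau>\max_v\tau_v$ only singletons remain. So for each small edge $e$ there is a unique $\tau(e)\ge\tau_0$ such that $e$ is separated by $\cP_{2\tau(e)}$ but not by $\cP_{\tau(e)}$. With all sums below taken over $\tau\ge\tau_0$, \eqref{eq:event} gives
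\begin{equation}\label{eq:sum}
\Bigl|\sum_{\{u,v\}\text{ small}}b_{uv}X_{uv}\Bigr|
=\Bigl|\sum_\tau\tau\sum_{S\in\cP'_\tau}Z(\omega(\tau,S))\Bigr|
\le14t\sum_\tau\tau\sum_{S\in\cP'_\tau}L(\omega(\tau,S)).
\end{equation}

\smallskip
\emph{Step 3: the total cost.}
We show that the last double sum is at most $33M$. A vertex $v$ lies in a member of $\cP'_\tau$ only if $\tau\le\tau_v$. Hence the first terms in the costs contribute at most
\[
\sum_vr_v\sum_{\tau\le\tau_v}\tau\log_2(2\tau_v/\tau)=4M .
\]
In the same way $\sum_\tau\tau\sum_{S\in\cP'_\tau}r(S)\le2M$. The partition $\cP(\omega)$ has weight at most $5r(S)$, so
\begin{equation}\label{eq:cutweight}
\sum_{e\text{ small}}\frac{b_e^2}{\tau(e)}\le\sum_\tau\sum_{S\in\cP'_\tau}5\tau\,r(S)\le10M .
\end{equation}

We now turn to the terms $\lambda_v(S)$ with $S\in\cP'_\tau$ and $v\notin S$. For $u\in S$,
\begin{equation}\label{eq:field}
\frac{|a_{uv}\xi_u|}{\Theta}=\frac{|b_{uv}|}{\tau}\cdot\frac{g_v(\tau)}{y_v}.
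\end{equation}

\emph{Case 1: $\tau_v<\tau$.} Put $\sigma=(\tau_v/\tau)^{1/r_v}<1$. By \eqref{eq:g}, the quantity \eqref{eq:field} is at most $2\sigma|b_{uv}|/\tau_v$. We have $\min\{1,(2\sigma s)^2\}\le4\sigma\Psi(s)$ for all $s$, and the sets $S\in\cP'_\tau$ are disjoint. So \eqref{eq:psi} gives $\sum_S\nu_v(S)\le4\sigma r_v$, and
\[
\sum_{S\in\cP'_\tau}\lambda_v(S)\le\Bigl(\sum_{S\in\cP'_\tau}\frac{\nu_v(S)}{4r_v}\Bigr)^{2r_v}\le\sigma^{2r_v}=\frac{\tau_v^2}{\tau^2}.
\]
These terms contribute at most $\sum_v\sum_{\tau>\tau_v}\tau_v^2/\tau\le M$.

\emph{Case 2: $\tau_v\ge\tau$.} Now \eqref{eq:field} is at most $|b_{uv}|/\tau$, so
\[
\lambda_v(S)\le\nu_v(S)\le\sum_{u\in S}\min\{1,b_{uv}^2/\tau^2\}.
\]
For a fixed $\tau$, only edges separated by $\cP_\tau$ occur in these sums, and each occurs at most twice. A large edge $e$ therefore contributes at most $2\sum_\tau\min\{\tau,b_e^2/\tau\}\le8|b_e|$. A small edge $e$ contributes at most $2\sum_{\tau\ge2\tau(e)}b_e^2/\tau=2b_e^2/\tau(e)$. By \eqref{eq:edges} and \eqref{eq:cutweight}, the total in this case is at most $8M+20M$.

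Altogether we obtain $33M$. By \eqref{eq:edges} and \eqref{eq:sum}, the form is at most $(1+462t)M$ in absolute value.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{Construction of admissible pairs}

Fix $\br$. For $l=1,2$, let $N_l$ be a symmetric $r_l$-concave norm on $\RR^{V_l}$. For $h\in\RR^V$ we write $N_l(h)$ for the norm of its restriction to $V_l$, and similarly for $N_l^*$. Define
\[
w_v(x)=\Bigl\|\sum_ua_{uv}x_u\eta_u\Bigr\|_{L_{r_v}},\qquad
W=\max_{l=1,2}\ \sup\bigl\{N_l(w(x)):N_{3-l}^*(x)\le1\bigr\}.
\]

\begin{proposition}\label{prop:fixed}
Let $A\ne0$. Let $z\in\RR^V$ have non-zero coordinates and satisfy $N_1^*(z)\le1$ and $N_2^*(z)\le1$. Then there is an $\br$-admissible pair $(x,h)$ such that $|z_v|\le x_v$ for all $v$ and $\sum_vx_vh_v\le64W$.
\end{proposition}

\begin{proof}
Multiplying $A$ and $h$ by the same positive number preserves admissibility, so we may assume $W=1/2$. Inequalities between vectors are understood coordinatewise. Let $\Phi=(N_1^2+N_2^2)/2$. Choose $\delta>0$ with $N_l(\delta\ind)\le1$ for $l=1,2$, and consider the non-empty compact convex set
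\[
\mathcal K=\{h\in\RR^V:h\ge\delta\ind,\ N_1(h)\le4,\ N_2(h)\le4\}.
\]
For $h\in\mathcal K$ put $\varphi(h)=\delta\ind+w(\nabla\Phi(h))$. By Lemma~\ref{lem:gradient}, $\varphi$ is continuous and $N_l(\varphi(h))\le1+4W=3$.

Let $\mathcal M(h)$ be the set of minimizers of $k\mapsto\Phi(k)-\langle|z|,k\rangle$ on $\{k\ge\varphi(h)\}$. It is non-empty and convex. By the first order conditions, $k\in\mathcal M(h)$ if and only if
\begin{equation}\label{eq:kkt}
k\ge\varphi(h),\qquad\nabla\Phi(k)\ge|z|,\qquad\bigl(\partial_v\Phi(k)-|z_v|\bigr)\bigl(k_v-\varphi_v(h)\bigr)=0\quad\text{for all }v.
\end{equation}
For such $k$, summing the last identity over $v\in V_l$ and using Lemma~\ref{lem:gradient}, we get
\[
N_l(k)^2=\sum_{v\in V_l}|z_v|k_v+\sum_{v\in V_l}\bigl(\partial_v\Phi(k)-|z_v|\bigr)\varphi_v(h)\le N_l(k)+3N_l(k).
\]
Thus $\mathcal M(h)\subset\mathcal K$. By \eqref{eq:kkt}, the map $\mathcal M$ has a closed graph. Kakutani's fixed point theorem gives $h\in\mathcal K$ with $h\in\mathcal M(h)$.

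Put $x=\nabla\Phi(h)$. By \eqref{eq:kkt}, $x\ge|z|>0$ and $h\ge w(x)$, which is \eqref{eq:A1}. Lemma~\ref{lem:gradient} gives \eqref{eq:A2}, and also $\sum_vx_vh_v=N_1(h)^2+N_2(h)^2\le32=64W$.
\end{proof}

\subsection{The theorems and their corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $A\ne0$. We work on the event of Theorem~\ref{thm:schur}. Let $E,F,r_1,r_2$ be as in (ii), and take $N_1=\|\cdot\|_F$ and $N_2=\|\cdot\|_{E^*}$. The norm of $X\circ A\colon E\to F$ is the supremum of the bilinear form over all $z$ as in Proposition~\ref{prop:fixed}. Hence
\begin{equation}\label{eq:final}
\|X\circ A\colon E\to F\|\le CtW .
\end{equation}
Khintchine's inequality gives $W\le\sqrt{r_1}D_1(E,F)+\sqrt{r_2}D_2(E,F)$, which proves (ii).

For (i), suppose first that $p>1$ and $q<\infty$. Apply \eqref{eq:final} to $E=\ell_p^n$ and $F=\ell_q^m$, with $r_1=\max\{2,\lceil q\rceil\}$ and $r_2=\max\{2,\lceil p^*\rceil\}$. By \eqref{eq:moments}, $W\le\sqrt2\,W_{p,q}(A)$. If $q=\infty$, then
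\begin{equation}\label{eq:endpoint}
\|X\circ A\|_{p\to\infty}\le\max_i\|(a_{ij})_j\|_{p^*}=W_1=D_2
\end{equation}
for every realization of $X$. The case $p=1$ is dual to this one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with Rademacher entries and $t=1$. The event has positive probability, so it contains some $\eps$. The second inequality is \eqref{eq:lower}. Finally, \eqref{eq:intro} follows from \eqref{eq:WD}, together with \eqref{eq:endpoint} and its dual when $q=\infty$ or $p=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Apply Theorem~\ref{thm:main} to each $n\times n$ corner of $A$. Let $\eps$ be an entrywise limit of the resulting signs along a subsequence. Every finite section of $\eps\circ A$ is a section of arbitrarily large optimally signed corners. So (iii) implies (i), by \eqref{eq:intro}. Clearly (i) implies (ii). By \eqref{eq:lower} and \eqref{eq:WD}, (ii) implies (iii).
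\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:further}]
(i) Write $A=U+U^T$ with $U$ upper triangular. Choose $\eps$ for $U$ by Theorem~\ref{thm:main}. Then $\eps\circ U+(\eps\circ U)^T$ is a symmetric signing of $A$. Its norm is at most
\[
\|\eps\circ U\|_{p\to q}+\|\eps\circ U\|_{q^*\to p^*}\le CW_{p,q}(U)+CW_{p,q}(U^T)\le2CW_{p,q}(A).
\]
(ii) Round each entry of $Y$ to one of the two nearest integers, independently and without bias. Apply Theorem~\ref{thm:general} to the matrix of rounding errors. The last assertion follows from \eqref{eq:lower}.
\end{proof}

\section{Examples and limits of the results}\label{sec:examples}

The first example is of the type used by Seginer \cite{Seginer} for the spectral norm.

\begin{example}[Random signs are not optimal]\label{ex:random}
Let $1<p\le q<\infty$. Let $A$ be block diagonal with $2^{k^2}$ blocks, each a $k\times k$ matrix of ones. With probability at least $1-1/e$, a random signing has a block of ones, and then its norm is at least $k^{1/p^*+1/q}$. Since $p\le q$, the numbers $D_1$ and $D_2$ are those of a single block:
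\[
D_1=k^{1/q+(1/2-1/p)_+},\qquad D_2=k^{1/p^*+(1/q-1/2)_+}.
\]
Both are of smaller order as $k\to\infty$.
\end{example}

\begin{example}[The role of concavity]
Let $p=2$, let $q$ be an even integer, and let $A$ be the $q^{q/2}\times q$ matrix of ones. Then $D_1=D_2=\sqrt q$. Taking $x_j=q^{-1/2}$ gives $W_1\ge q/2$. So the factor $\sqrt{r_1}$ in Theorem~\ref{thm:general}(ii) has the right order, and by duality so does $\sqrt{r_2}$.

Without concavity there is no bound at all. Let $A$ be the $n\times n$ matrix of ones, and let the norm of $F=E^*$ be the sum of the $k$ largest moduli of the coordinates. Then $D_1(E,F)=D_2(E,F)=k^{3/2}$. For large $n$, every signing has a constant $k\times k$ submatrix by Ramsey's theorem \cite{GRS}, so its norm is at least $k^2$.
\end{example}

The next example shows that symmetry is needed even when the signs are allowed to depend on the spaces.

\begin{example}[General Banach lattices]
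For every $k$ we construct a matrix $A$ and spaces $E,F$, invariant under sign changes, with $E^*$ and $F$ both $3$-concave, such that every signing has norm at least $\frac12\sqrt k\max\{D_1(E,F),D_2(E,F)\}$.

Choose $d$ such that every $d\times d$ sign matrix has a constant $k\times k$ submatrix. Let $\mathcal L$ be the set of pairs $(I,J)$ of $k$-element subsets of $[d]=\{1,\dots,d\}$, and let $N$ be large. By the Hales--Jewett theorem \cite{GRS}, there is a cube $\mathcal C$ over an alphabet of size $N|\mathcal L|$ in which every colouring with $2^{d^2}$ colours has a monochromatic combinatorial line. Split each line into $|\mathcal L|$ sets of size $N$, and attach to them the distinct elements of $\mathcal L$. Add all triples $(\{c\},I,J)$ with $c\in\mathcal C$ and $(I,J)\in\mathcal L$. This gives a family of triples $(\mathcal N_\alpha,I_\alpha,J_\alpha)$ with $|\mathcal N_\alpha|\le N$ and $|\mathcal N_\alpha\cap\mathcal N_\beta|\le1$ for $\alpha\ne\beta$.

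Let $A$ be block diagonal, with a $d\times d$ block of ones for each $c\in\mathcal C$. Define the unit balls of $F^*$ and $E$, respectively, by the conditions
\[
|y|^{3/2}\le\sum_\alpha\lambda_\alpha\ind_{\mathcal N_\alpha\times I_\alpha},\qquad
|x|^{3/2}\le\sum_\alpha\mu_\alpha\ind_{\mathcal N_\alpha\times J_\alpha}
\]
for some probability vectors $\lambda$ and $\mu$. These norms are $3/2$-convex with constant one, so their duals are $3$-concave \cite[Proposition 1.d.4]{LT}.

Given a signing, colour each $c$ by the signs in its block. On a monochromatic line there is an $\alpha$ with $|\mathcal N_\alpha|=N$ such that the signs are constant on $I_\alpha\times J_\alpha$ in all blocks $c\in\mathcal N_\alpha$. Hence the norm is at least $Nk^2$.

To bound $D_1(E,F)$, take $x,y$ as above, and let $x_c,y_c$ be their restrictions to block $c$. Let $\Lambda_c$ be the sum of $\lambda_\alpha$ over all $\alpha$ with $c\in\mathcal N_\alpha$. Let $\Lambda_c'$ be the same sum without its largest term. Define $M_c$ and $M_c'$ in the same way from $\mu$. Then
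\[
\Lambda_c\le1,\qquad\sum_c\Lambda_c\le N,\qquad\sum_c(\Lambda_c')^2\le\sum_{\alpha\ne\beta}\lambda_\alpha\lambda_\beta|\mathcal N_\alpha\cap\mathcal N_\beta|\le1,
\]
and likewise for $M_c$ and $M_c'$. Moreover,
\[
\|y_c\|_1\le k\Lambda_c^{2/3}+d(\Lambda_c')^{2/3},\qquad\|x_c\|_2\le\sqrt k\,M_c^{2/3}+d(M_c')^{2/3}.
\]
By H\"older's inequality, $\sum_c\|y_c\|_1\|x_c\|_2\le k^{3/2}N+3d^2N^{2/3}$. So $D_1(E,F)\le2k^{3/2}N$ for large $N$, and the same argument bounds $D_2(E,F)$.
\end{example}

Finally, the phenomenon does not extend to trilinear forms on Hilbert space.

\begin{example}[Tensors of order three]
Let $a_{ijl}=\ind_{\{i+j=l\}}$ for $i,j\le n$ and $l\le2n$. For Euclidean norms, the analogues of $D_1$ and $D_2$ are the largest Euclidean norms of the fibres in the three directions, and all of them equal $1$. A signing is a two-colouring of $[n]^2$. By Gallai's theorem \cite{GRS}, for large $n$ it is constant on a set $P\times P'$, where $P$ and $P'$ are arithmetic progressions of length $k$ with the same difference. Testing the form on the indicators of $P$, $P'$, and $P+P'$ shows that its norm is at least $\sqrt{k/2}$. So the minimal norm tends to infinity with $n$.
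\end{example}

\begin{thebibliography}{99}

\bibitem{APSS} R.~Adamczak, J.~Prochno, M.~Strzelecka, and M.~Strzelecki, \emph{Norms of structured random matrices}, Math. Ann. \textbf{388} (2024); arXiv:2112.14413.

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{BMM} W.~Bednorz, R.~Martynek, and R.~Meller, \emph{A candidate proof of the sharp Lata{\l}a--Strzelecka Gaussian matrix bound}, arXiv:2609.22927.

\bibitem{Beiruty} J.~Beiruty, \emph{Counterexamples to the Bilu--Linial signing conjecture in every degree $d\ge3$ and an improved upper bound}, arXiv:2611.37383.

\bibitem{BK} A.~A.~Bencz\'ur and D.~R.~Karger, \emph{Randomized approximation schemes for cuts and flows in capacitated graphs}, SIAM J. Comput. \textbf{44} (2015), 290--319.

\bibitem{Bennett} G.~Bennett, \emph{Schur multipliers}, Duke Math. J. \textbf{44} (1977), 603--639.

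\bibitem{BGN} G.~Bennett, V.~Goodman, and C.~M.~Newman, \emph{Norms of random matrices}, Pacific J. Math. \textbf{59} (1975), 359--365.

\bibitem{BL} Y.~Bilu and N.~Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica \textbf{26} (2006), 495--519.

\bibitem{CMP} B.~Carl, B.~Maurey, and J.~Puhl, \emph{Grenzordnungen von absolut-$(r,p)$-summierenden Operatoren}, Math. Nachr. \textbf{82} (1978), 205--218.

\bibitem{Discr} \emph{Equal-weight sampling discretization of $L_p$ norms for $p>2$}, preprint, arXiv:2612.13782.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild, and J.~H.~Spencer, \emph{Ramsey theory}, 2nd ed., Wiley, 1990.

\bibitem{Haagerup} U.~Haagerup, \emph{The best constants in the Khintchine inequality}, Studia Math. \textbf{70} (1981), 231--283.

\bibitem{Hit} P.~Hitczenko, \emph{Domination inequality for martingale transforms of a Rademacher sequence}, Israel J. Math. \textbf{84} (1993), 161--178.

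\bibitem{JSS} A.~Jadbabaie, A.~Saberi, and S.~Sra, \emph{Kadison--Singer partitions and Bilu--Linial graph signings in polynomial time}, arXiv:2609.23855.

\bibitem{KKT} D.~Kempe, J.~Kleinberg, and \'E.~Tardos, \emph{Maximizing the spread of influence through a social network}, Proc. 9th ACM SIGKDD Conference, 2003, 137--146.

\bibitem{KLS} R.~Kyng, K.~Luh, and Z.~Song, \emph{Four deviations suffice for rank 1 matrices}, Adv. Math. \textbf{375} (2020), 107366.

\bibitem{LS} R.~Lata{\l}a and M.~Strzelecka, \emph{Operator $\ell_p\to\ell_q$ norms of Gaussian matrices}, arXiv:2502.02186.

\bibitem{LvHY} R.~Lata{\l}a, R.~van Handel, and P.~Youssef, \emph{The dimension-free structure of nonhomogeneous random matrices}, Invent. Math. \textbf{214} (2018), 1031--1080.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{LP} F.~Lust-Piquard, \emph{On the coefficient problem: a version of the Kahane--Katznelson--de Leeuw theorem for spaces of matrices}, J. Funct. Anal. \textbf{149} (1997), 352--376.

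\bibitem{MSS1} A.~W.~Marcus, D.~A.~Spielman, and N.~Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. \textbf{182} (2015), 307--325.

\bibitem{MSS2} A.~W.~Marcus, D.~A.~Spielman, and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015), 327--350.

\bibitem{NI} H.~Nagamochi and T.~Ibaraki, \emph{Computing edge-connectivity in multigraphs and capacitated graphs}, SIAM J. Discrete Math. \textbf{5} (1992), 54--66.

\bibitem{PT} D.~M.~Pellegrino and E.~V.~Teixeira, \emph{The Adamczak--Prochno--Strzelecka--Strzelecki conjectures}, arXiv:2611.40095.

\bibitem{RdF} J.~L.~Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{Seginer} Y.~Seginer, \emph{The expected norm of random matrices}, Combin. Probab. Comput. \textbf{9} (2000), 149--166.

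\end{thebibliography}

\end{document}
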